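\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\cA}{\mathcal A^{tw}}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Irreducible $A_1^{(1)}$--modules at the critical level]{On realization of all irreducible restricted modules for the affine Lie algebra $A_1^{(1)}$ at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
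\keywords{affine Lie algebras, critical level, principal gradation, $Z$-algebras, Clifford algebras, Weyl algebras, holonomic modules}

\begin{abstract}
We prove that every irreducible restricted $A_1^{(1)}$--module at the critical level is the socle of a unique free field module built from an irreducible module $E$ for a localized Weyl algebra of finite rank. No weight or local finiteness condition is assumed. We give a criterion for the socle to be nonzero, prove that it holds for every holonomic $E$, and show that it can fail otherwise. We also list, with combinatorial bases, all modules produced by the principal realization of Adamovi\'c, Jing and Misra.
\end{abstract}

\maketitle

\section{Introduction}

The principal realization of Lepowsky and Wilson builds the basic $A_1^{(1)}$--modules from a Heisenberg subalgebra, and their $Z$-algebras \cite{LW} describe what must be added at other levels. At the critical level a large center appears, and explicit constructions usually start from the free fields of Wakimoto and Feigin--Frenkel (cf.\ \cite{W,F}). Adamovi\'c \cite{A07,A14} used a Lie superalgebra to determine which Wakimoto modules are irreducible.

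Adamovi\'c, Jing and Misra \cite{AJM} carried this method to the principal gradation. Their Lie superalgebra $\cA$ has central elements $C$, $\mathcal S(k)$ $(k\in\Z)$, $\mathcal T(r)$ $(r\in\frac12+\Z)$ and odd elements $\mathcal G(r)$ $(r\in\frac12\Z)$, with
$$\{\mathcal G(r),\mathcal G(s)\}=(-1)^{2s+1}\big(2\mathcal S(r+s)+(r-s)\mathcal T(r+s)+\tfrac C3(r^2-\tfrac14)\delta_{r+s,0}\big).$$
Undefined modes are zero, and we always take $C=-3$. Their main theorem makes $M(1)\otimes\Omega$ an irreducible module at the critical level for each irreducible restricted $\cA$--module $\Omega$, where $M(1)$ is the twisted bosonic Fock space. They also settle the irreducibility of a fermionic family of $\cA$--modules. The resulting central characters have the form $\chi^2+\chi'$, so they never have a pole of odd order greater than one.

Other irreducible modules at this level include the Whittaker modules of Adamovi\'c, L\"u and Zhao \cite{ALZ} and the induced modules of Futorny, Guo, Xue and Zhao \cite{FGXZ}, studied further in \cite{AP}. Creutzig, Dai and Song \cite{CDS} recently described the principal block of weight modules with zero central character. All these results concern weight modules or modules generated by a distinguished eigenvector.

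In this paper we first find the exact range of the construction in \cite{AJM}, and then treat arbitrary irreducible restricted modules. From now on, a module for $\hg=\widehat{sl_2}$ is always restricted of level $-2$, and $U=U(\hg)/(K+2)$. On an irreducible module the Sugawara field acts by a series $S=\sum S_kz^{-k-2}\in\C((z))$, the central character.

Let $B_{2k+1}=e(k)+f(k+1)$ be the principal Heisenberg generators, and let $\psi=(\psi_1,\psi_3,\dots)$ be a finitely supported sequence. A module is \emph{of type} $(S,\psi)$ if it has central character $S$ and contains a vector $w\ne0$ with $B_jw=\psi_jw$ for all odd $j>0$. Put $\psi_k=0$ for $k$ even or negative, $S_{k/2}=0$ for $k$ odd, and
$$\nu=\max\Big(\{0\}\cup\Big\{k>0\ \Big|\ \psi_k\ne0\ \text{ or }\ 4S_{k/2}\ne\sum_i\psi_i\psi_{k-i}\Big\}\Big).$$

\begin{theorem}\label{thA}
Every irreducible module of type $(S,\psi)$ has the form $M(1)\otimes\Omega$ for an irreducible restricted $\cA$--module $\Omega$. Up to isomorphism there is exactly one such module if $\nu$ is odd, or if $\nu=0$ and the solutions of $y''=Sy$ in $\C((z^{1/2}))$ form a one-dimensional space. In all other cases there are exactly two.
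\end{theorem}

This is proved in Section \ref{sZ}, where we also give bases. Every module constructed in \cite{AJM} has a type, so the list is complete.

To remove the eigenvector hypothesis, let $A_{m+1}$ be the Weyl algebra in the variables $x_0,\dots,x_m$, and let $\D_m=A_{m+1}[x_0^{-1}]$. Call a $\D_m$--module $E$ \emph{reduced} if $m=0$ or $\p_m$ is injective on $E$; this discards dummy variables. For $\lambda\in\C$, let $E^\lambda$ be $E$ with $\p_0$ replaced by $\p_0+\lambda/x_0$. For $S\in\C((z))$ and $n\in\Z$, the explicit formulas (\ref{real}) define a $\hg$--module $W(S,n,E)\supset E$. Our main result is the following.

\begin{theorem}\label{thB}
Let $E$ range over the irreducible reduced $\D_m$--modules, $m\ge0$.
\begin{enumerate}
\item The socle $L(S,n,E)$ of $W(S,n,E)$ is zero or irreducible. Every irreducible restricted $\hg$--module at the critical level is isomorphic to $L(S,n,E)$ for exactly one $S$, $n$, $m$ and isomorphism class of $E$.
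\item Let $0\ne v\in E$. Then $L(S,n,E)\ne0$ if and only if $x_0^kv\in Ux_0^{k+1}v$ for all large $k$. In that case $L(S,n,E)=Ux_0^kv$ for all large $k$.
\item If $E$ is holonomic, then $L(S,n,E)\neq0$ for all $S$ and $n$. Moreover, $W(S,n,E^\lambda)$ is itself irreducible for all $\lambda$ outside finitely many cosets of $\Z$.
\item There is an irreducible reduced $\D_1$--module $E$ with $L(0,n,E)=0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Section \ref{sW}, and parts (3) and (4) in Section \ref{sH}. Thus the irreducible modules with holonomic parameter correspond bijectively to the triples $(S,n,E)$ with $E$ holonomic. By (4), this bijection does not extend to all $E$. For non-holonomic $E$ we obtain the criterion (2) and no closed list. Example \ref{exW} shows that such a list would contain all irreducible modules of all Weyl algebras.

The realization (\ref{real}) is that of \cite{ALZ}, where it is applied to Whittaker modules and irreducibility is tested on the Borel currents. Recovering irreducible modules as socles of localizations follows Block's treatment of $sl_2$ \cite{Bl}, and our use of the Borel currents is analogous to the Kirillov model for $GL_2$. Part (3) follows the plan of Bernstein's construction of the $b$-function \cite{Be}. Its new ingredient is a lower bound for the growth of an arbitrary module at the critical level, which we obtain in the principal gradation.

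\section{Affine and Clifford vertex algebras and their twisted modules}

We fix notation and recall some standard facts (cf.\ \cite{FLM,Li}).

\subsection{The affine vertex algebra}
We normalize $\hg$ by $[e(k),f(l)]=h(k+l)+k\delta_{k+l,0}K$. Our $\hg$--modules are the modules for the universal vertex algebra $V_{-2}(sl_2)$, which has the central vector
$$\omega=\big(e(-1)f(-1)+\tfrac14h(-1)^2-\tfrac12h(-2)\big)\mathbf 1 .$$
A module has central character $S$ if $Y(\omega,z)=S(z)$ on it. An irreducible module has countable dimension, so it has a central character by Schur's lemma.

Li's operator $\Delta(\frac\mu2h,z)$ replaces the currents by
\begin{equation}\label{flow}
z^{\mu}e(z),\qquad h(z)-2\mu z^{-1},\qquad z^{-\mu}f(z).
\end{equation}
It fixes $\omega$, so it preserves central characters. For $\mu\in\Z$ this is the spectral flow.

\subsection{The principal gradation}
Set $\deg e(k)=2k+1$, $\deg h(k)=2k$, $\deg f(k)=2k-1$, and
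$$X_{2k+1}=f(k+1)-e(k),\qquad X_{2k}=h(k)+\delta_{k,0}.$$
Put $\zeta=z^{1/2}$, $X(\zeta)=\sum X_j\zeta^{-j}$ and $B(\zeta)=\sum B_j\zeta^{-j}$. Heisenberg generators always have odd indices. The $B_j$ and $X_j$ generate $U$, and
$$[B_i,B_j]=-2i\delta_{i+j,0},\qquad [B_j,X(\zeta)]=2\zeta^jX(\zeta).$$
Let $\Theta$ be the involution $e\leftrightarrow f$, $h\mapsto-h$. Every $\hg$--module is a $\Theta$--twisted $V_{-2}(sl_2)$--module, with
$$Y^{tw}(h,z)=z^{-1}B(\zeta),\quad Y^{tw}(e,z)=\tfrac12z^{-1}X(\zeta),\quad Y^{tw}(f,z)=\tfrac12z^{-1}X(-\zeta).$$
Indeed, this is (\ref{flow}) for $\mu=-\frac12$, composed with the inner automorphism $h\mapsto e+f$, $e\mapsto\frac12(h-e+f)$, $f\mapsto\frac12(h+e-f)$. In particular $Y^{tw}(\omega,z)=Y(\omega,z)$.

\subsection{The Clifford vertex superalgebra}
Let $F$ be generated by odd fields with $\Psi^+(z)\Psi^-(w)\sim(z-w)^{-1}$, and let $J=\Psi^+_{(-1)}\Psi^-$. Then $\Psi^+_{(-2)}\Psi^-=\frac12(J_{(-1)}J+\p J)$. Let $\Lambda=\C[J_{-1},J_{-3},\dots]$ be the Fock space for $[J_i,J_j]=2i\delta_{i+j,0}$, graded by giving $J_{-j}$ degree $j$. Put
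$$\Phi(\zeta)=\exp\Big(\sum_{j>0}\frac{J_{-j}}j\zeta^j\Big)\exp\Big(-\sum_{j>0}\frac{J_j}j\zeta^{-j}\Big).$$
By the twisted boson--fermion correspondence, $\Lambda$ is an $F$--module twisted by $\Psi^+\leftrightarrow\Psi^-$, with
$$Y^{tw}(\Psi^\pm,z)=\pm\tfrac{\sqrt{-1}}2\,\zeta^{-1}\Phi(\pm\zeta),\qquad Y^{tw}(J,z)=\tfrac12z^{-1}\sum J_j\zeta^{-j}.$$

\section{From $\widehat{sl_2}$--modules to $\cA$--modules}

The following is a twisted form of the Kazama--Suzuki construction (cf.\ \cite{A07,CDS}). It needs no local finiteness assumption.

\begin{proposition}\label{KS}
Let $M$ be a module with central character $S$. On $M\otimes\Lambda$ put $T_j=B_j-J_j$ and $G(\zeta)=\sum G_j\zeta^{-j}=X(\zeta)\otimes\Phi(\zeta)$. Then the $T_j$ commute with each other and with the $G_i$, and
\begin{equation}\label{cl}
\{G_i,G_j\}=2(-1)^j\Big(4S_{(i+j)/2}-\sum_kT_kT_{i+j-k}+(i-j)T_{i+j}-(i^2-1)\delta_{i+j,0}\Big).
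\end{equation}
\end{proposition}

\begin{proof}
In $V_{-2}(sl_2)\otimes F$ let $\tau^+=e\otimes\Psi^+$, $\tau^-=f\otimes\Psi^-$ and $t=\frac12h-J$. The operator products of $t$ with $t$ and $\tau^\pm$, and of $\tau^\pm$ with itself, are regular. Multiplying the expansions of $e(z)f(w)$ and $\Psi^+(z)\Psi^-(w)$ gives
$$\tau^+_{(2)}\tau^-=-2\cdot\mathbf 1,\qquad\tau^+_{(1)}\tau^-=2t,\qquad\tau^+_{(0)}\tau^-=\omega-t_{(-1)}t+\p t.$$
On the twisted module $M\otimes\Lambda$ we have
$$Y^{tw}(\tau^\pm,z)=\sum_r\tau^\pm_rz^{-r-3/2}=\pm\tfrac{\sqrt{-1}}4\zeta^{-3}G(\pm\zeta),\qquad Y^{tw}(t,z)=\sum_rt_rz^{-r-1},$$
where $t_r=\frac12T_{2r}$. Each $\tau^+_r$ is a mode of one of the eigenvectors $\frac12(\tau^+\pm\tau^-)$. The twisted commutator formula therefore gives
$$\{\tau^+_r,\tau^-_s\}=\tfrac12\Big(S_{r+s}-\sum_pt_pt_{r+s-p}+(r-s)t_{r+s}-(r^2-\tfrac14)\delta_{r+s,0}\Big).$$
For $i=2r$ and $j=2s$ the left side is $\frac1{16}(-1)^j\{G_i,G_j\}$.
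\end{proof}

Thus $M\otimes\Lambda$ is a restricted $\cA$--module under
\begin{equation}\label{dict}
\mathcal G(\tfrac j2)=\frac{G_j}{\sqrt{-8}},\qquad\mathcal T(\tfrac j2)=\frac{T_j}2,\qquad2\mathcal S(k)=S_k-\frac14\sum_iT_iT_{2k-i}.
\end{equation}

\section{$Z$--algebras and irreducible modules of type $(S,\psi)$}\label{sZ}

Let $\gamma_{ij}\in\C$ be the right side of (\ref{cl}) with $T_k$ replaced by $\psi_k$. Let $Cl(S,\psi)$ be the Clifford algebra with generators $Z_j$, $j\in\Z$, and relations $\{Z_i,Z_j\}=\gamma_{ij}$. By (\ref{dict}), its restricted modules are restricted $\cA$--modules. Let $M(1)=\C[\alpha_{-1},\alpha_{-3},\dots]$, with $[\alpha_i,\alpha_j]=-2i\delta_{i+j,0}$, and put $Z(\zeta)=\sum Z_j\zeta^{-j}$ and
$$V(\zeta)=\exp\Big(-\sum_{j>0}\frac{\alpha_{-j}}j\zeta^j\Big)\exp\Big(\sum_{j>0}\frac{\alpha_j}j\zeta^{-j}\Big).$$

\begin{proposition}\label{bij}
The formulas
\begin{equation}\label{princ}
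B_j=\alpha_j+\psi_j,\qquad X(\zeta)=V(\zeta)\otimes Z(\zeta)
\end{equation}
define a bijection $\Omega\mapsto M(1)\otimes\Omega$ from the isomorphism classes of irreducible restricted $Cl(S,\psi)$--modules to those of irreducible modules of type $(S,\psi)$.
\end{proposition}

For $\psi=0$ the passage from $\hg$--modules to their vacuum spaces appears in \cite[Section 7]{AJM}.

\begin{proof}
Let $M$ be irreducible of type $(S,\psi)$ and put $\alpha_j=B_j-\psi_j$. For $j>0$ the operator $\ad B_j$ raises degrees. Since $M$ is restricted, the vectors on which $\alpha_j$ is nilpotent form a submodule, which must be $M$. Hence $M=M(1)\otimes\Omega$, where $\Omega$ is the common kernel of the $\alpha_j$, $j>0$ \cite[Lemma 9.13]{K}. The fields $X$ and $V$ have the same commutators with all $\alpha_j$, so $X=V\otimes Z$ for a field $Z$ on $\Omega$.

On $M\otimes\Lambda$ we have
$$V(\zeta)\otimes\Phi(\zeta)=\exp\Big(-\sum_{j>0}\frac{T_{-j}}j\zeta^j\Big)\exp\Big(\sum_{j>0}\frac{T_j-\psi_j}j\zeta^{-j}\Big).$$
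So the subspace $\C[T_{-1},T_{-3},\dots]\otimes\Omega$ is stable under $G$. On it $T_j=\psi_j$ for $j>0$, and $G$ acts as $Z$ modulo the $T_{-j}$. By (\ref{cl}), $\Omega$ is a restricted $Cl(S,\psi)$--module. It is irreducible, and it determines and is determined by $M$.

Conversely, let $\Omega$ be irreducible. By \cite[Theorem 6.1]{AJM} there is a constant $\kappa\neq0$ such that $B_j=\alpha_j+\psi_j$ and $X=\kappa V\otimes Z$ make $M(1)\otimes\Omega$ an irreducible module. It has some type $(S',\psi)$, so the $\kappa Z_j$ satisfy the relations of $Cl(S',\psi)$. Comparing the coefficients of $i^2$ in $\gamma_{i,-i}$ gives $\kappa^2=1$. The relations of $U$ are invariant under $X\mapsto-X$, so we may take $\kappa=1$. Comparing the remaining terms gives $S'=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
We count the irreducible restricted $Cl(S,\psi)$--modules. We have $\gamma_{ij}=0$ for $i+j>\nu$, and $\gamma_{i,\nu-i}$ is a nonzero multiple of
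$$1\quad(\nu>0\text{ even}),\qquad2i-\nu\quad(\nu\text{ odd}),\qquad4S_0+1-i^2\quad(\nu=0).$$
The space $\mathcal K$ of series $\sum_{i\ge i_0}a_iZ_i$ carries the form $\gamma$ and acts on every restricted module. Let
$$I=\{i<\nu/2\mid\gamma_{i,\nu-i}\ne0\}.$$
This set contains every integer $i<\nu/2$, with one exception: if $\nu=0$ and $4S_0+1=\ell^2$ for some $\ell\in\Z_{>0}$, then $-\ell\notin I$.

The series in the $Z_{\nu-i}$, $i\in I$, form an isotropic subspace $H^+$. Its pairing with $H^-=\operatorname{span}\{Z_i\mid i\in I\}$ is triangular with nonzero diagonal. So $H^+$ has a topological basis $Z_i^*$ dual to the $Z_i$, $i\in I$. Consequently $\mathcal K=H^-\oplus H^+\oplus H^0$, where $H^0=(H^-\oplus H^+)^\perp$. Counting the unused indices, we find that $\dim H^0$ is $0$ for odd $\nu$, is $3$ in the exceptional case, and is $1$ otherwise.

The elements $Z_i'=Z_i-\frac12\sum_{k\in I}\gamma_{ik}Z_k^*$ and $Z_i^*$ satisfy the canonical anticommutation relations and anticommute with $H^0$. The restricted modules are therefore exactly the spaces
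\begin{equation}\label{fock}
\Omega=\bigwedge(Z_i'\mid i\in I)\otimes\Omega_0,
\end{equation}
where $\Omega_0$, the common kernel of $H^+$, is any module for the Clifford algebra of $H^0$. Let $d$ be the dimension of the radical of $\gamma$, which lies in $H^0$, and let $\rho=\dim H^0-d$. The Clifford algebra of $H^0$ has one irreducible module for even $\rho$ and two for odd $\rho$, each of dimension $2^{\lfloor\rho/2\rfloor}$.

If $\nu>0$, then $d=0$ by triangularity. If $\nu=0$, then $\psi=0$, and $\sum a_iZ_i$ lies in the radical exactly when
$$\sum_i4S_{(i+j)/2}\,a_i=(j^2-1)a_{-j}\quad\text{for all }j.$$
This says that $y=\sum a_iz^{(i+1)/2}$ satisfies $y''=Sy$. In particular $d\le2$. So $\rho$ is even exactly when $\nu$ is odd or $d=1$, and Proposition \ref{bij} finishes the proof.
\end{proof}

Ordered monomials in the $Z_i$ and in the $Z_i'$ agree on $\Omega_0$ up to shorter monomials. Hence (\ref{fock}) gives the following extension of the bases in \cite{AJM}.

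\begin{corollary}
An irreducible module of type $(S,\psi)$ has the basis
$$B_{-j_1}\cdots B_{-j_s}Z_{i_1}\cdots Z_{i_r}w,$$
where $j_1\ge\dots\ge j_s>0$ are odd, $i_1<\dots<i_r$ lie in $I$, and $w$ runs over a basis of $\Omega_0$.
\end{corollary}

\section{Construction of all irreducible modules}\label{sW}

\subsection{The modules $W(S,n,E)$}
Let $E$ be a $\D_m$--module. The Weyl algebra with generators $x_i,\p_i$ $(i\in\Z)$ acts on
$$W(E)=\C[\p_{-1},\p_{-2},\dots]\otimes\C[x_{m+1},x_{m+2},\dots]\otimes E,$$
where $E$ is killed by $x_i$ for $i<0$ and by $\p_i$ for $i>m$. Fix $n\in\Z$ and put
$$a(z)=\sum_ix_iz^{i-n-1},\qquad a^*(z)=-\sum_i\p_iz^{n-i}.$$
Then $a^*(z)a(w)\sim-(z-w)^{-1}$. The operator $x=x_0$ is invertible and the $x_i$, $i<0$, are locally nilpotent. So the geometric series defines a field $a(z)^{-1}$. Following \cite{ALZ}, set
\begin{equation}\label{real}
\begin{gathered}
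e(z)=a(z),\qquad h(z)=-2:\!a^*(z)a(z)\!:,\\
f(z)=-:\!a^*(z)^2a(z)\!:-2\p_za^*(z)+S(z)a(z)^{-1}.
\end{gathered}
\end{equation}

\begin{lemma}
These formulas define a module $W(S,n,E)$ with central character $S$.
\end{lemma}

\begin{proof}
For $S=0$ this is the Wakimoto realization, on which $Y(\omega,z)=0$ \cite{F}. Write $f_0$ for its field $f$. The field $a^{-1}$ commutes with $e$, and $h(z)a(w)^{-1}\sim-2a(w)^{-1}/(z-w)$. By Wick's theorem the coefficient of the double pole in $f_0(z)a(w)^{-1}$ is $-2a^{-2}+2a^{-2}=0$. So $[f_0(z),a(w)^{-1}]=g(w)\delta(z-w)$ for a field $g$, and the two cross terms in $[f(z),f(w)]$ cancel. Finally, the extra term in $f$ adds $a\cdot Sa^{-1}=S$ to $Y(\omega,z)$.
\end{proof}

\subsection{Recovering $E$}
Let $\mathcal R_n$ be the class of modules on which $x=e(n)$ is bijective and every $e(k)$, $k>n$, is locally nilpotent. It contains $W(S,n,E)$. Since $\ad x$ is locally nilpotent, the Ore localization $U_x=U[x^{-1}]$ exists \cite{Ma}, and it acts on these modules. For $N\in\mathcal R_n$ and $m\geq0$ put
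$$N^{[m]}=\{w\in N\mid e(k)w=0\text{ for }k>n,\ \ h(k)w=0\text{ for }k>m\}.$$
If $N\neq0$, this space is nonzero for large $m$.

The commuting vector fields $\xi_k=\sum_{j=0}^{m-k}x_j\p_{j+k}$, $0\le k\le m$, form a basis of the vector fields over $\mathcal O_m=\C[x_0^{\pm1},x_1,\dots,x_m]$. So $\D_m$ is the smash product of $\mathcal O_m$ and $\C[\xi_0,\dots,\xi_m]$. It follows that $N^{[m]}$ is a $\D_m$--module under
\begin{equation}\label{top}
x_i=e(n-i),\qquad\xi_k=\tfrac12h(k)-(n+1)\delta_{k,0}.
\end{equation}
Let $\hb$ be spanned by $K$ and all $e(k),h(k)$. Let $\hb_m$ be spanned by $K$, the $e(k)$ with $k\ge n-m$, and the $h(k)$ with $k\ge0$.

\begin{lemma}\label{struct}
Let $W=W(S,n,E)$. Then $W^{[m]}=E$ as $\D_m$--modules, every nonzero $U_x$--submodule of $W$ meets $E$, and $W=U(\hb)\otimes_{U(\hb_m)}E$.
\end{lemma}

\begin{proof}
The common kernel of the $e(k)$, $k>n$, is $W^0=\C[x_{m+1},\dots]\otimes E$. On it,
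$$h(k)=2\sum_{j\ge0}x_j\p_{j+k}+2(n+1)\delta_{k,0}\qquad(k\ge0).$$
This triangular system expresses the $\p_i$, $i\ge0$, through the $h(k)$, the $x_j$ and $x^{-1}$. The first assertion follows. A nonzero $U_x$--submodule meets $W^0$ by local nilpotency, and applying the $\p_i$, $i>m$, shows that it meets $E$.

Filter $W$ by the degree in $\p_{-1},\p_{-2},\dots$. For $k>0$ the leading part of $h(-k)$ is $2(x_0\p_{-k}+\dots+x_{k-1}\p_{-1})$. This is an invertible triangular change of variables, so $W=\C[h(-1),h(-2),\dots]\otimes W^0$. The last assertion now follows from the PBW theorem.
\end{proof}

\begin{lemma}\label{borel}
If $N,N'\in\mathcal R_n$ have the same central character, then every $\hb$--homomorphism $\phi:N\to N'$ is a $\hg$--homomorphism.
\end{lemma}

\begin{proof}
Put $\epsilon(z)=f(z)\phi-\phi f(z)$. Since $[e(k),f(l)]\in\hb$, the field $\epsilon(z)$ intertwines all $e(k)$. As $\phi$ intertwines $Y(\omega,z)$ and $h(z)$, we get $e(z)\epsilon(z)=0$. For $w\in N$, the coefficients of $\epsilon(z)w\in N'((z))$ are killed by the annihilator of $w$ in $\C[x^{-1},e(k)\mid k\in\Z]$. Modulo this ideal, $z^{n+1}e(z)$ is a Laurent series with nilpotent polar part and invertible constant term. It is therefore invertible, and $\epsilon(z)w=0$.
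\end{proof}

\begin{proposition}\label{loc}
If $E$ is irreducible, then $W(S,n,E)$ is irreducible over $U_x$. Conversely, let $N\in\mathcal R_n$ be irreducible over $U_x$ with central character $S$, and let $N^{[m]}\ne0$. Then $N^{[m]}$ is an irreducible $\D_m$--module and $N\cong W(S,n,N^{[m]})$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{struct}. Let $E$ be a nonzero $\D_m$--submodule of $N^{[m]}$. By Lemmas \ref{struct} and \ref{borel}, its inclusion extends to a $U_x$--homomorphism $W(S,n,E)\to N$. The kernel meets $E$ trivially, so it is zero. The map is onto because $N$ is irreducible. Hence $N^{[m]}=W(S,n,E)^{[m]}=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} (1), (2)]
Let $E$ be irreducible, $W=W(S,n,E)$ and $0\ne v\in E$. If $N$ is a nonzero $\hg$--submodule, then $\bigcup_kx^{-k}N=W$ by Proposition \ref{loc}. So $N$ contains $x^kv$ for all large $k$. Thus the socle of $W$ is the intersection of the descending chain $Ux^kv$. It is irreducible if the chain stabilizes and zero otherwise. This proves (2) and the first sentence of (1).

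Now let $M$ be any irreducible module, with central character $S$, and fix $0\ne w\in M$. Since $\ad e(k)$ is locally nilpotent, each $e(k)$ is either injective or locally nilpotent on $M$. The latter holds for large $k$, because then $e(k)w=0$.

It cannot hold for all $k$. Indeed, take $k$ so large that $f(k)w=0$, and suppose that $e(-k)^rw=0$. As $[e(-k),f(k)]=h(0)+2k$, applying $f(k)^r$ gives
$$\prod_{i=0}^{r-1}\big(h(0)+2k+i\big)w=0.$$
So the minimal polynomial of $h(0)$ on $w$ would have all its roots at most $-2k$ for every large $k$, which is absurd.

Let $n$ be the largest integer such that $x=e(n)$ is injective, and put $N=U_x\otimes_UM\supset M$. For $y\in\hg$, the element $yx^{-p}$ is a linear combination of the $x^{-p-i}(\ad x)^iy$ with $i\le2$. Hence $N$ is restricted. It lies in $\mathcal R_n$ and has central character $S$. It is irreducible over $U_x$, since each nonzero $U_x$--submodule meets $M$. Take the least $m$ with $E=N^{[m]}\ne0$. By Proposition \ref{loc}, $N\cong W(S,n,E)$, and so $M\cong L(S,n,E)$.

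For $m>0$ we have $W(S,n,E)^{[m-1]}=\ker(\p_m|_E)$, so $E$ is reduced exactly when $m$ is minimal. Finally, if $L(S,n,E)\ne0$, then its localization is $W(S,n,E)$. So the procedure above recovers $S$, $n$, $m$ and $E$ from $L(S,n,E)$.
\end{proof}

\begin{example}\label{exW}
Let $E'$ be any irreducible module for the Weyl algebra in $x_1,\dots,x_m$, and let $E=A_1/A_1(x_0-1)\otimes E'$. Then $E$ contains a vector $v\neq0$ with $xv=v$. So all the submodules $Ux^kv$, $k\in\Z$, coincide, and $W(S,n,E)$ is irreducible for all $S$ and $n$. It determines $E'$ by Lemma \ref{struct}.
\end{example}

\section{Growth of modules and holonomic parameters}\label{sH}

Fix $n\ge0$ and put $c=2n+1$. Give each generator $y=e(k),h(k),f(k)$ the weight $c-\deg y$. Let $U_k$ be the span of the products of generators of total weight at most $k$. Then $[U_i,U_j]\subset U_{i+j-c}$, so products may be reordered as in the PBW theorem. Put
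$$P=\prod_{j>0}(1-q^j)^{-1},\qquad P_o=\prod_{j>0\text{ odd}}(1-q^j)^{-1}=\prod_{j>0}(1+q^j).$$
We write $\varphi_1\succeq\varphi_2$ if $\varphi_1\ge\varepsilon\varphi_2$ on $\frac12<q<1$ for some $\varepsilon>0$.

\subsection{A Bernstein type inequality}

\begin{proposition}\label{lower}
Let $\kk\supset\C$ be a field and $Q$ a module over $\kk$ with a central character. Let $0\ne u\in Q$ be killed by all generators of degree at least $c$, and let $Q_k$ be the $\kk$--span of $U_ku$. Then
$$\sum_k\dim_\kk Q_k\,q^k\succeq(1-q)^{n-1}P.$$
\end{proposition}

\begin{proof}
Filter $\widetilde Q=Q\otimes\Lambda$ by $\widetilde Q_k=\bigoplus_iQ_{k-i}\otimes\Lambda_i$. Then
\begin{equation}\label{tens}
\sum_k\dim\widetilde Q_k\,q^k=P_o\sum_k\dim Q_k\,q^k.
\end{equation}
The operators $G_j$ and $T_j$ raise the filtration by at most $c-j$, and $J_{-j}$ raises it by $j$. Proposition \ref{KS} remains valid after extension of scalars.

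Let $R=\kk[T_j\mid j\text{ odd}]$ and $R_+=\kk[T_j\mid j>0]$. Note that $[J_j,g]=-2j\,\p g/\p T_{-j}$ for $g\in R$. The $T_j$ with $j\ge c$ kill $u\otimes1$, so $R_+(u\otimes1)$ is a module over a Noetherian quotient of $R_+$. It therefore contains a vector $w$ whose annihilator $\pp_+\subset R_+$ is prime. The $J_j$, $j>0$, kill $R_+w$. Applying them to a relation shows that the annihilator of $w$ in $R$ is the prime ideal $\pp=\pp_+R$. Let $\mathbb F$ be the fraction field of $R/\pp$.

\emph{Step 1.} The subspace of $\widetilde Q$ killed by $\pp$ is stable under the $G_j$. After tensoring it with $\mathbb F$, we still have $w\ne0$, and the right side of (\ref{cl}) is a scalar in $\mathbb F$. Define $\nu$ as in the Introduction, with the images of the $T_k$ in place of the $\psi_k$. Then $\{G_i,G_j\}=0$ for $i+j>\nu$, and $\{G_{-j},G_{\nu+j}\}$ is, up to sign, a nonzero polynomial in $j$. Choose $j_0>0$ so that this anticommutator is nonzero and $G_{\nu+j}w=0$ for all $j>j_0$.

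The vectors
$$G_\sigma w=G_{-j_1}\cdots G_{-j_r}w,\qquad j_1>\dots>j_r>j_0,$$
are linearly independent over $\mathbb F$. For if $j$ is the largest index in a nontrivial relation, then applying $G_{\nu+j}$ gives a nontrivial relation with smaller indices.

\emph{Step 2.} Choose $\Sigma\subset\{1,3,\dots,c-2\}$ so that the $T_j$, $j\in\Sigma$, form a transcendence basis of $R_+/\pp_+$. Let $\Sigma'$ be the set of the remaining positive odd integers. Let $T^\beta$ run over the monomials in the $T_j$ with $j\in\Sigma$ or $j<0$. By Step 1 the vectors $G_\sigma T^\beta w$ are independent over $\kk$, and each nonzero vector in their span $V_0$ has annihilator $\pp$.

Let $J^\mu$ run over the monomials in the $J_{-j}$, $j\in\Sigma'$. We claim that the vectors
\begin{equation}\label{fam}
J^\mu G_\sigma T^\beta w
\end{equation}
are independent over $\kk$. For $j\in\Sigma'$ choose a nonzero $g_j\in\pp\cap\kk[T_j,T_i\mid i\in\Sigma]$ of least degree in $T_j$. Then $g_j'=\p g_j/\p T_j\notin\pp$. Suppose that $\sum J^\mu w_\mu=0$ with $w_\mu\in V_0$, and take $\mu$ of maximal total degree with $w_\mu\ne0$. Apply $g=\prod g_j^{\mu_j}$ and commute it to the right. Every derivative of $g$ in the $T_j$, $j\in\Sigma'$, of order at most $|\mu|$ lies in $\pp$, except the one with multi-index $\mu$. We obtain $\prod(g_j')^{\mu_j}w_\mu=0$, a contradiction.

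\emph{Step 3.} Counting the vectors (\ref{fam}) by weight, we see that the left side of (\ref{tens}) is
$$\succeq\frac1{1-q}\prod_{j\in\Sigma'}\frac1{1-q^j}\prod_{j\in\Sigma}\frac1{1-q^{c-j}}\prod_{j>0\text{ odd}}\frac1{1-q^{c+j}}\prod_{j>j_0}(1+q^{c+j}).$$
The first two products together are $\succeq P_o$. The third equals $\prod_{i>n}(1-q^{2i})^{-1}$, which is $\succeq(1-q)^nP/P_o$. The last is $\succeq P_o$. Dividing by $P_o$ proves the proposition.
\end{proof}

\subsection{The $b$-function}
Let $\Gamma_k$ be the filtration of $A_{m+1}$ by total degree. If $E$ is a holonomic $\D_m$--module and $v\in E$, then $\dim\Gamma_kv=O(k^{m+1})$ \cite{Be}. This is the only property of holonomic modules that we use.

Let $s$ be an indeterminate and $\kk=\C(s)$. Replacing $\p_0$ by $\p_0+s/x$ in (\ref{real}) makes $\kk\otimes W(S,n,E)$ a module over $\kk$ with central character $S$. We write $x^sw$ for its element $1\otimes w$, and $x^{s+1}w$ for $1\otimes xw$.

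\begin{theorem}\label{bfun}
Let $E$ be an irreducible holonomic $\D_m$--module, $0\ne v\in E$, and $S$, $n$ arbitrary. Then there are $0\ne b(s)\in\C[s]$ and $D(s)\in U[s]$ such that
$$b(s)\,x^sv=D(s)\,x^{s+1}v.$$
\end{theorem}

\begin{proof}
Put $W=W(S,n,E)$. By (\ref{top}) and Proposition \ref{loc}, the spectral flow (\ref{flow}) with $\mu=-d$ turns $W$ into $W(S,n+d,E)$. Taking $d$ large, we may assume that
$$n\ge m,\qquad S_p=0\ \text{ for }p>c,\qquad f(k)v=0\ \text{ for }k>n.$$
The span of the $e(k),h(k),f(k)$ with $k>n$ kills $v$ and is stable under $\ad x$. It therefore kills $x^pv$ for all $p\in\Z$, and hence kills $x^sv$. These generators and $x$ are all the generators of degree at least $c$.

Let $Q=\kk Ux^sv/\kk Ux^{s+1}v$, and let $u\in Q$ be the image of $x^sv$. We must show that $u=0$. Otherwise Proposition \ref{lower} applies to $u$. We shall contradict it by an upper bound.

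\emph{Step 1.} Give $x_i$ weight $2i$, $\p_i$ weight $c-2i$, and $x^{-1}$ weight $0$. Let $W_k$ be spanned by the words of weight at most $k$ in these operators, applied to $v$. By (\ref{real}), the modes $e(k)$, $h(k)$, $f(k)$ are sums of words of weight at most
$$c-2k-1,\qquad c-2k,\qquad c-2k+1,$$
respectively. For the term $Sa^{-1}$ this uses $S_p=0$ for $p>c$. Replacing $\p_0$ by $\p_0+s/x$ does not increase weights. Hence $U_kx^sv\subset\kk\otimes W_k$.

We estimate the rank of $W_k$ over $\C[x]$. If $\Gamma_kv$ contains $r$ vectors independent over $\C[x]$, then $r(k+1)\le\dim\Gamma_{2k}v$. So $\C[x^{\pm1}]\Gamma_kv$ has rank $O(k^m)$. Since $m\le n$, the operators $x_1,\dots,x_m,\p_0,\dots,\p_m$ have positive weight. Commutators lower weights, so after reordering words we get
$$W_k\subset\sum_j\C[\p_{-1},\dots,x_{m+1},\dots]_j\otimes\C[x^{\pm1}]\Gamma_{k-j}v,$$
where the subscript $j$ denotes weight. Therefore
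\begin{equation}\label{upper}
\sum_k\rk W_k\,q^k\preceq\frac1{(1-q)^{m+1}}\prod_{i>m}\frac1{1-q^{2i}}\prod_{i>0}\frac1{1-q^{c+2i}}\preceq(1-q)^nP.
\end{equation}
For the last step, the two products omit $m$ and $n+1$ factors of $P$, respectively.

\emph{Step 2.} Let $N_k=\kk U_kx^sv$ and $N_k'=\kk U_kx^{s+1}v\subset N_k$. Then $Q_k$ is a quotient of $N_k/N_k'$. We claim that
\begin{equation}\label{index}
\dim_\kk N_k/N_k'\le\rk W_k.
\end{equation}
By the PBW theorem, $N_k$ is a finitely generated $\kk[x]$--module. It has no $x$--torsion. The quotient $N_k/N_k'$ is $x$--torsion, because $\ad x$ is locally nilpotent and preserves $U_k$. After localizing at the ideal $(x)$, both $N_k$ and $N_k'$ thus become lattices in the same subspace of $\mathcal V=\kk(x)\otimes_{\C[x]}W_k$. Let $r\le\rk W_k$ be the dimension of this subspace.

Let $\theta$ be the substitution $s\mapsto s+1$ in the coefficients. The map $x\theta$ commutes with $U$, so $N_k'=x\theta(N_k)$. If $\eta$ generates the $r$-th exterior power of the first lattice, then $x^r\theta(\eta)$ generates that of the second. Write $x^r\theta(\eta)=g\eta$ with $g\in\kk(x)$. The left side of (\ref{index}) is the order of $g$ at $x=0$. In a basis of $\bigwedge^r\mathcal V$ defined over $\C(x)$, the map $\theta$ does not change the orders of coordinates. So $g$ has order $r$, which proves (\ref{index}).

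If $u\ne0$, then Proposition \ref{lower}, (\ref{index}) and (\ref{upper}) give $(1-q)^nP\succeq(1-q)^{n-1}P$. This fails as $q\to1$. So $u=0$, and it remains to clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} (3)]
The identity in Theorem \ref{bfun} is polynomial in $s$. Specializing at $s=\lambda+k$, $k\in\Z$, gives
$$b(\lambda+k)x^kv=D(\lambda+k)x^{k+1}v\quad\text{in }W(S,n,E^\lambda).$$
For $\lambda=0$ and large $k$ this is criterion (2). If $b$ has no root in $\lambda+\Z$, then $Ux^kv$ does not depend on $k\in\Z$. The union of these submodules is $U_xv=W(S,n,E^\lambda)$, and their intersection is the socle. So $W(S,n,E^\lambda)$ is irreducible.
\end{proof}

\subsection{A parameter which does not occur}
The following example is of the kind introduced by Stafford \cite{St}, and the irreducibility argument is the derivation method used by Coutinho \cite{Co}. Write $x=x_0$ and $y=x_1$, and put
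$$D=x\p_x-xy\p_y-\p_y-y,\qquad E=\D_1/\D_1D.$$
Let $v$ be the class of $1$.

\begin{proof}[Proof of Theorem \ref{thB} (4)]
Let $\mathcal B=\C[x^{\pm1}]\langle y,\p_y\rangle$. Then $\D_1=\mathcal B\oplus\D_1D$, so $E$ is reduced. A left ideal strictly containing $\D_1D$ meets $\mathcal B$ in a nonzero left ideal $\mathcal I$ which is stable under $\ad D$. For $g\in\C[x^{\pm1}]$ we have
$$[D,gy^i\p_y^j]=\big(xg'+(j-i)xg\big)y^i\p_y^j-igy^{i-1}\p_y^j+jgy^i\p_y^{j-1}.$$
Order the monomials $y^i\p_y^j$ lexicographically by $(j,i)$, and take the least leading monomial occurring in $\mathcal I$. Its coefficients form a nonzero ideal of $\C[x^{\pm1}]$ stable under differentiation. So some $w\in\mathcal I$ has leading term $y^i\p_y^j$, and by minimality $[D,w]=(j-i)xw$.

An equation $xg'\pm xg=\mathrm{const}\ne0$ has no solution in $\C[x^{\pm1}]$. Indeed, the highest terms force $\deg g=-1$, and then the lowest term of $xg'$ cannot cancel. If $i>0$, the coefficient $g$ of $y^{i-1}\p_y^j$ in $w$ satisfies $xg'+xg=i$. Hence $i=0$. If $j>0$, the coefficients $g_l$ of $y^l\p_y^{j-1}$ satisfy
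$$xg_l'-(l+1)xg_l=(l+1)g_{l+1}-j\delta_{l,0}.$$
Descending induction gives $g_l=0$ for $l>0$, and then $xg_0'-xg_0=-j$, which is impossible. So $w=1$, and $E$ is irreducible.

For $S=0$ the formulas (\ref{real}) do not involve $a^{-1}$. Hence $W(E')$ is a $\hg$--submodule for every $A_2$--submodule $E'\subset E$. By part (2), it is enough to show that $x^kv\notin A_2x^{k+1}v$ for all $k$.

The annihilator of $x^kv$ in $\D_1$ is $\D_1(D-k)$. Right multiplication by $D-k$ is injective on $A_2/xA_2$, since it changes a leading term $w_j\p_x^j$, with $w_j\in\C\langle y,\p_y\rangle$, into $w_j(j-k-\p_y-y)\p_x^j$. Consequently $A_2\cap\D_1(D-k)=A_2(D-k)$. If $x^kv\in A_2x^{k+1}v$, we would therefore have $1\in A_2x+A_2(D-k)$. But $x$ and $D-k$ both kill the nonzero vector $1\otimes e^{-y^2/2-(k+1)y}$ of the $A_2$--module $\C[\p_x]\otimes\C[y]e^{-y^2/2-(k+1)y}$, where $x\cdot1=0$ in the first factor. This contradiction completes the proof.
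\end{proof}

\begin{thebibliography}{FGXZ}

\bibitem[A1]{A07} D. Adamovi\'c, Lie superalgebras and irreducibility of $A_1^{(1)}$--modules at the critical level, Comm. Math. Phys. 270 (2007), 141--161.

\bibitem[A2]{A14} D. Adamovi\'c, A classification of irreducible Wakimoto modules for the affine Lie algebra $A_1^{(1)}$, arXiv:1402.6100.

\bibitem[AJM]{AJM} D. Adamovi\'c, N. Jing, K. C. Misra, On principal realization of modules for the affine Lie algebra $A_1^{(1)}$ at the critical level, Trans. Amer. Math. Soc. 369 (2017); arXiv:1512.03160.

\bibitem[ALZ]{ALZ} D. Adamovi\'c, R. L\"u, K. Zhao, Whittaker modules for the affine Lie algebra $A_1^{(1)}$, Adv. Math. 289 (2016), 438--479.

\bibitem[AP]{AP} D. Adamovi\'c, V. Pedi\'c Tomi\'c, Irreducibility of certain $\widehat{\mathfrak{sl}}_2$-modules of Wakimoto type, SIGMA (2026), 052; arXiv:2512.02718.

\bibitem[Be]{Be} I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter, Funct. Anal. Appl. 6 (1972), 273--285.

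\bibitem[Bl]{Bl} R. E. Block, The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra, Adv. Math. 39 (1981), 69--110.

\bibitem[Co]{Co} S. C. Coutinho, $d$-simple rings and simple $\mathcal D$-modules, Math. Proc. Cambridge Philos. Soc. 125 (1999), 405--415.

\bibitem[CDS]{CDS} T. Creutzig, X. Dai, B. Song, Feigin--Semikhatov duality at the critical level, arXiv:2607.02155.

\bibitem[F]{F} E. Frenkel, Lectures on Wakimoto modules, opers and the center at the critical level, arXiv:math/0210029.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky, A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

\bibitem[FGXZ]{FGXZ} V. Futorny, X. Guo, Y. Xue, K. Zhao, Smooth representations of affine Kac--Moody algebras, Adv. Math. 481 (2025), 110559.

\bibitem[K]{K} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.

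\bibitem[LW]{LW} J. Lepowsky, R. L. Wilson, The structure of standard modules I, Invent. Math. 77 (1984), 199--290.

\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996), 203--236.

\bibitem[Ma]{Ma} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[St]{St} J. T. Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, Invent. Math. 79 (1985), 619--638.

\bibitem[W]{W} M. Wakimoto, Fock representations of the affine Lie algebra $A_1^{(1)}$, Comm. Math. Phys. 104 (1986), 605--609.

\end{thebibliography}

\end{document}
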